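# A one-orbit proof of the theta transfer of generalized Shalika models

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Zhang determined the generalized Shalika models of a big theta lift for the dual pair $(\mathrm{GL}_{kn},\mathrm{GL}_{kn})$, extending Gan's theorem for $k=2$. We prove this result in full, without induction. After one partial Fourier transform only one orbit contributes, and Frobenius reciprocity gives the formula. The same computation treats Zhang's second, iterated formula. That formula is false as stated, and we give a counterexample and prove a corrected version.

## 1. Introduction

### Notation

Let $F$ be a non-archimedean local field and $\psi$ a nontrivial additive character of $F$. Write $G_r=\mathrm{GL}_r(F)$, and $M_{p,d}$ for the space of $p\times d$ matrices. For $g\in G_r$ put $|g|=\nu(g)=|\det g|$. We write $\nu_r$ when $r$ needs to be specified, and $1_r$ for the trivial character.

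Representations are smooth and complex. The symbol $\vee$ denotes the contragredient, and $\tau\times\tau'$ denotes normalized parabolic induction. A group in a subscript denotes coinvariants. The space of locally constant, compactly supported functions on $X$ is $\mathcal S(X)$.

The Weil representation of $G_p\times G_d$ on $\mathcal S(M_{p,d})$ is
$$\omega_{p,d}(h,g)\phi(X)=|h|^{-d/2}|g|^{p/2}\phi(h^{-1}Xg).$$
Fix $n\ge1$ and $k\ge2$, and put $m=kn$, $G=G_m$ and $\omega=\omega_{m,m}$. The big theta lift of $\pi\in\mathrm{Irr}(G)$ is
$$\Theta(\pi)=(\omega\otimes\pi^\vee)_{G\times 1}.$$

For $1\le \ell\le k$, let $S_\ell\subset G_{\ell n}$ be the group of block upper triangular matrices $x=(x_{ij})$, with $n\times n$ blocks, whose diagonal blocks are all equal. We always denote the common diagonal block by $a$. This group is unimodular, and its unipotent radical $N_\ell$ is given by $a=1$. For $\sigma\in\mathrm{Irr}(G_n)$ put
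$$\psi_\ell(x)=\psi\Big(\sum_{i<\ell}\operatorname{tr}(a^{-1}x_{i,i+1})\Big),\qquad \sigma_\ell(x)=\psi_\ell(x)\,\sigma(a).$$
With $d=m-\ell n$, define
$$R_\ell=\left\{\begin{pmatrix}x&b\\0&g\end{pmatrix}\in G:\ x\in S_\ell,\ g\in G_d,\ \text{the last $n$ rows of $b$ are zero}\right\}.$$
We view $\sigma_\ell$ as a representation of $R_\ell$ through $x$. The modulus character of $R_\ell$ is
$$\delta_\ell=|a|^{(\ell-1)d}\,|g|^{-(\ell-1)n}.$$

### The main theorem

**Theorem A** (Zhang [Zh, Theorem 1.1]). *For all $\pi\in\mathrm{Irr}(G)$ and $\sigma\in\mathrm{Irr}(G_n)$,*
$$\mathrm{Hom}_{S_k}\big(\Theta(\pi),\sigma_k\big)\ \cong\ \mathrm{Hom}_{R_{k-1}}\big(\pi^\vee,\ \delta_{k-1}^{1/2}\,\sigma_{k-1}\big).$$

In the notation of [Zh], $S_k=\mathrm{GL}_n^{\Delta}\cdot N$ and $R_{k-1}=\mathrm{GL}_n^{\Delta'}\cdot H$. The character $\delta_{k-1}^{1/2}=|a|^{(k-2)n/2}|g|^{(2-k)n/2}$ is the twist appearing there.

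**Previous proofs.** The case $k=2$ is due to Gan [Ga, Theorem 3.1]. For general $k$, the only proof we know is Zhang's. It follows the layer-by-layer method of Gomez and Zhu [GZ], which is also used for type II Whittaker models in [CC]. Zhang removes the $k-1$ block rows of $N_k$ one at a time and proves two descriptions of the intermediate Jacquet modules by simultaneous induction. Each stage needs a new partial Fourier transform and a new orbit analysis. An auxiliary unipotent action must be carried from one stage to the next.

**What is new.** We transform only the last block of columns and then treat all of $N_k$ at once. A rank-one unipotent matrix eliminates the degenerate points, and a single orbit remains. This removes the induction, the intermediate modules and the auxiliary action. The proof is in §3 and uses only the two general facts in §2.

For $k=2$ the argument is essentially Gan's. Discarding points by means of their stabilizers is a classical device; see [BZ1, §6], and [MR] for Jacquet modules of Weil representations.

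### The iterated formula

Let $P\subset G_{m-n}$ be the upper triangular parabolic subgroup with diagonal blocks $g_1,\dots,g_{k-1}\in G_n$. Embed $G_n\times P$ block diagonally in $G$. For real numbers $t_1,\dots,t_{k-1}$, consider the statement
$$\mathrm{Hom}_{S_k}(\pi,\sigma_k)\cong\mathrm{Hom}_{G_n\times P}\Big(\pi,\ \sigma\nu^{t_1+\dots+t_{k-1}}\otimes\delta_P^{1/2}\prod_i|g_i|^{-t_i}\Big).\tag{1}$$

Zhang's second theorem [Zh, Theorem 1.3] asserts (1) for
$$t_i=\frac n2\binom{k-i}{2},\tag{2}$$
assuming only that $\Theta(\pi)\cong\pi^\vee$. Indeed, $\delta_P^{1/2}=\prod|g_i|^{n(k-2i)/2}$, and the exponents in [Zh] are $\alpha_i=\frac n2(k-2i)-t_i$ and $\beta=\frac n2\binom k3=\sum t_i$. Our method shows that either the characters or the hypothesis must be changed.

**Theorem B.** *Let $t_1\ge\dots\ge t_{k-1}$ be real, and let $\pi\in\mathrm{Irr}(G)$ satisfy $\Theta(\pi\nu^{t_i})\cong(\pi\nu^{t_i})^\vee$ for every $i$. Then (1) holds for every $\sigma\in\mathrm{Irr}(G_n)$. In particular:*

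1. *Under Zhang's hypothesis $\Theta(\pi)\cong\pi^\vee$,*
$$\mathrm{Hom}_{S_k}(\pi,\sigma_k)\cong\mathrm{Hom}_{G_n\times P}\big(\pi,\ \sigma\otimes\delta_P^{1/2}\big).$$
2. *For generic $\pi$, formula (1) holds with Zhang's exponents (2).*

**Proposition C.** *For $n=1$ and $k=3$, there are irreducible $\pi$ and $\sigma$ with $\Theta(\pi)\cong\pi^\vee$ for which (1), with the exponents (2), fails.*

These are proved in §4 and §5. Neither section is needed for Theorem A.

## 2. Two standard facts

**Frobenius reciprocity** [BZ1, 2.29]. Let $\Gamma$ be a closed subgroup of a unimodular locally profinite group $L$. Let $E$ and $\rho$ be representations of $\Gamma$ and $L$ respectively. For unnormalized compact induction,
$$\mathrm{Hom}_L\big((\text{c-Ind}_\Gamma^LE)\otimes\rho,\ \mathbb C\big)\cong\mathrm{Hom}_\Gamma(E\otimes\rho,\ \delta_\Gamma).\tag{3}$$
Here $\delta_\Gamma(\gamma)$ is the factor by which $y\mapsto\gamma y\gamma^{-1}$ multiplies volumes in $\Gamma$.

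The second fact is a form of the Gelfand–Kazhdan vanishing principle. We include a proof.

**Lemma 1.** *Let $N$ be a unipotent $F$-group with a smooth character $\chi$. Suppose that $N$ acts continuously on a locally profinite space $X$, and acts on $\mathcal S(X)$ by*
$$(uf)(\xi)=\kappa(u,\xi)f(\xi u),$$
*with $\kappa$ locally constant. Call $\xi\in X$ irrelevant if some $u\in N$ fixes $\xi$ and has $\kappa(u,\xi)\ne\chi(u)$.*

*Let $O\subset X$ be locally closed and $N$-stable, and suppose that every point outside $O$ is irrelevant. Then restriction and extension by zero,*
$$\mathcal S(X)\longrightarrow\mathcal S(\overline O)\longleftarrow\mathcal S(O),$$
*induce isomorphisms on $(N,\chi)$-coinvariants.*

*Proof.* After twisting we may assume $\chi=1$. The group $N$ is an increasing union of compact open subgroups $K_i$, so taking coinvariants is exact. It therefore suffices to show that, if every point of $X$ is irrelevant, every invariant distribution $D$ on $X$ is zero.

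Suppose $D\neq0$, and replace $X$ by the support of $D$. Let $X_i$ be the common zero set of the $K_i$-invariant functions in $\mathcal S(X)$. It is closed and $K_i$-stable, and irrelevance gives $X=\bigcup X_i$. If $f$ is supported in $X_i$, its $K_i$-average is invariant and supported in $X_i$, hence zero. So $D(f)=0$. By Baire's theorem some $X_i$ has nonempty interior, contradicting $\operatorname{supp}D=X$. ∎

## 3. Proof of Theorem A

Put $p=(k-1)n$ and $e=(0\ \cdots\ 0\ I_n)\in M_{n,p}$. Write $x\in S_k$ as
$$x=\begin{pmatrix}s&A\\0&a\end{pmatrix},\qquad s\in S_{k-1},\quad A\in M_{p,n}.$$
Then
$$es=ae,\qquad \psi_k(x)=\psi_{k-1}(s)\,\psi(\operatorname{tr}a^{-1}eA).\tag{4}$$

**Step 1: one Fourier transform.** Write $X=(Y\ \ C)$ with $Y\in M_{m,p}$ and $C\in M_{m,n}$. Replace $\phi\in\mathcal S(M_{m,m})$ by
$$f(Y,T)=\int\phi(Y\ \ C)\,\psi(-\operatorname{tr}TC)\,dC,\qquad T\in M_{n,m}.$$
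We have $h^{-1}Xx=(h^{-1}Ys\ \ C')$, where $C'=h^{-1}(YA+Ca)$ and $dC=|h|^n|a|^{-m}dC'$. So $(h,x)\in G\times S_k$ acts by
$$\omega(h,x)f(Y,T)=|x|^{m/2}|h|^{n-m/2}|a|^{-m}\ \psi(\operatorname{tr}a^{-1}TYA)\ f(h^{-1}Ys,\ a^{-1}Th).\tag{5}$$

**Step 2: the relevant points.** The set
$$O=\{(Y,T):\ TY=e,\ Y\text{ injective}\}$$
is locally closed and $(G\times S_k)$-stable. We claim that every point outside $O$ is irrelevant for $(N_k,\psi_k)$.

If $TY\ne e$, take $s=1$ and choose $A$ with $\psi(\operatorname{tr}(TY-e)A)\ne1$.

Otherwise $TY=e$, and $Yv=0$ for some nonzero column vector $v$ with blocks $v_1,\dots,v_{k-1}\in F^n$. Since $v_{k-1}=ev=TYv=0$, the last nonzero block $v_j$ has $j\le k-2$. Choose a row vector $\lambda$, supported in block $j+1$, with $\psi(\lambda_{j+1}v_j)\ne1$. Then
$$s=1+v\lambda\in N_{k-1},\qquad Ys=Y,\qquad \psi_{k-1}(s)=\psi(\lambda_{j+1}v_j)\ne1.$$
This $s$, together with $A=0$, proves the claim.

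By Lemma 1, $\omega_{N_k,\psi_k}\cong\mathcal S(O)_{N_k,\psi_k}$ as representations of $G\times S_k$.

**Step 3: $O$ is one orbit.** Let $(Y,T)\in O$. As $TY$ is surjective, $\operatorname{im}Y+\ker T=F^m$. Complete the columns of $Y$ to a basis of $F^m$ using vectors of $\ker T$. The resulting matrix $h$ carries $(Y,T)$ to
$$Y_0=\begin{pmatrix}I_p\\0\end{pmatrix},\qquad T_0=(e\ \ 0).$$
A pair $(h,x)$ fixes this point exactly when $hY_0=Y_0s$ and $T_0h=aT_0$. By (4), this means
$$h=\begin{pmatrix}s&b\\0&g\end{pmatrix}\quad\text{with } eb=0.$$
So $h\in R_{k-1}$, the block $A$ is arbitrary, and the stabilizer is $\Gamma=R_{k-1}\ltimes M_{p,n}$. The map $A\mapsto sAa^{-1}$ preserves volume, so $\delta_\Gamma=\delta_{k-1}(h)$.

**Step 4: Frobenius reciprocity.** On $\Gamma$ we have $|x|=|a|^k$ and $|h|=|a|^{k-1}|g|$. Hence the multiplier in (5) at $(Y_0,T_0)$ is
$$\eta=(|a|/|g|)^{m/2-n}\,\psi(\operatorname{tr}a^{-1}eA)=\delta_{k-1}^{1/2}(h)\,\psi(\operatorname{tr}a^{-1}eA).$$
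Thus $\mathcal S(O)=\text{c-Ind}_\Gamma^{G\times S_k}\eta$. By (4), $\eta\otimes\sigma_k^\vee=\delta_{k-1}^{1/2}\sigma_{k-1}^\vee$, which does not depend on $A$. Step 2 and (3) now give
$$\begin{aligned}
\mathrm{Hom}_{S_k}(\Theta(\pi),\sigma_k)
&\cong\mathrm{Hom}_{G\times S_k}\big(\mathcal S(O)\otimes\pi^\vee\otimes\sigma_k^\vee,\ \mathbb C\big)\\
&\cong\mathrm{Hom}_{\Gamma}\big(\pi^\vee\otimes\delta_{k-1}^{1/2}\sigma_{k-1}^\vee,\ \delta_{k-1}\big)\\
&\cong\mathrm{Hom}_{R_{k-1}}\big(\pi^\vee,\ \delta_{k-1}^{1/2}\sigma_{k-1}\big).\qquad\blacksquare
\end{aligned}$$

*Remark.* The proof works for any smooth $\pi$ and any admissible $\sigma$. Setting $a=1$ throughout and omitting $\sigma$ gives the formula for $\mathrm{Hom}_{N_k}(\Theta(\pi),\psi_k)$ in [Zh, Remark 1.2].

## 4. Proof of Theorem B

For $d=m-\ell n$ and an admissible representation $\tau$ of $G_d$, put
$$\mathcal M_\ell(\Pi;\sigma,\tau)=\mathrm{Hom}_{R_\ell}\big(\Pi,\ \delta_\ell^{1/2}\,\sigma_\ell\otimes\tau\big).$$
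We repeat §3 with $d$ extra columns. These columns are handled by the next lemma, whose proof is the usual rank-filtration argument (compare [Mi], [APS] and [CLLTZ]).

**Lemma 2.** *Let $\tau$ be a subquotient of $\nu_1^{c_1}\times\dots\times\nu_1^{c_d}$, where the $c_j$ are real and $c_j<(n+1)/2$. Then*
$$(\omega_{d+n,d}\otimes\tau^\vee)_{G_d}\cong\tau^\vee\times1_n.$$

*Proof.* Filter $\omega_{d+n,d}$ by rank. The graded piece $V_i$, for $0\le i\le d$, consists of functions on the matrices $Z$ with $\dim\ker Z=i$. The piece $V_0$ is a subrepresentation.

Let $i\ge1$, and let $Q\subset G_d$ be the standard parabolic subgroup of type $(i,d-i)$. Fibering by $Z\mapsto\ker Z$ gives $V_i=\mathrm{Ind}_Q^{G_d}E_i$, with normalized induction, where
$$E_i=\nu^{(d+n)/2}\delta_Q^{-1/2}\otimes\mathcal S\big(\{(0\ \ Z'):Z'\in M_{d+n,d-i}\text{ injective}\}\big).$$
Let $\varpi$ be a uniformizer. The element $z=\operatorname{diag}(\varpi I_i,I_{d-i})$ is central in $G_i\times G_{d-i}$ and fixes every $(0\ \ Z')$. So it acts on $E_i^\vee$ by the scalar $|\varpi|^{-i(n+i)/2}$.

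By the geometric lemma [BZ2, 2.12], each eigenvalue of $z$ on the finite-length normalized Jacquet module $r_Q(\tau^\vee)$ is $|\varpi|^{-c}$, where $c$ is a sum of $i$ of the $c_j$. Such a sum satisfies $c<i(n+i)/2$. Frobenius reciprocity therefore gives, in all degrees,
$$\mathrm{Ext}^*_{G_d}(\tau^\vee,V_i^\vee)=\mathrm{Ext}^*_{G_i\times G_{d-i}}\big(r_Q(\tau^\vee),E_i^\vee\big)=0.$$
Here contragredients are taken with respect to the group in the subscript. For any representation $V$ of $G_d$, the space $\mathrm{Hom}_{G_d}(\tau^\vee,V^\vee)$ is the linear dual of $(V\otimes\tau^\vee)_{G_d}$. By the long exact sequences, we may thus replace $\omega_{d+n,d}$ by $V_0$.

Now fiber the injective matrices by their image. The fiber over the first $d$ coordinates is $\{\binom y0:y\in G_d\}$. Multiplying functions on this fiber by $|y|^{(d+n)/2}$ identifies $V_0$ with $\mathcal S(G_d)\times1_n$, where $\mathcal S(G_d)$ is the two-sided regular representation. Finally, $(\mathcal S(G_d)\otimes\tau^\vee)_{G_d}\cong\tau^\vee$. ∎

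**Proposition 3.** *Let $2\le\ell\le k$ and $d=m-\ell n$, and let $\tau$ be as in Lemma 2. Then*
$$\mathcal M_\ell(\Theta(\pi);\sigma,\tau)\cong\mathcal M_{\ell-1}(\pi^\vee;\sigma,\tau\times1_n).$$

*Proof.* Use the notation of §3 with $S_\ell$ in place of $S_k$ and $p=(\ell-1)n$, keeping $m$ fixed. We have $R_\ell=(S_\ell\times G_d)\ltimes B$ with $B=M_{p,d}$.

Write $X=(Y\ \ C\ \ Z)$ with $Z\in M_{m,d}$, and transform in $C$ as in Step 1. Then $b\in B$ acts by $Z\mapsto Z+Yb$. An element $(h,x,g)\in G\times S_\ell\times G_d$ acts by (5), together with the substitution $Z\mapsto h^{-1}Zg$ and the extra factor $|g|^{m/2}$.

The elements used in Step 2 fix $Z$. So Lemma 1, applied to the normal subgroup $N_\ell B$, lets us replace $\omega$ by $\mathcal S(O\times M_{m,d})$.

Since $Y$ is injective on $O$, the map $f\mapsto\int_Bf(Y,T,Z+Yb)\,db$ identifies the $B$-coinvariants with $\mathcal S(\mathcal E)$, where
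$$\mathcal E=\{(Y,T,\bar Z):\ (Y,T)\in O,\ \bar Z\in\mathrm{Hom}(F^d,F^m/\operatorname{im}Y)\}.$$
The change of variable $b\mapsto sbg^{-1}$ shows that the action on $\mathcal S(\mathcal E)$ has the further factor $|s|^d|g|^{-p}=\delta_\ell(x,g)$.

By Step 3, $O$ is one orbit, with stabilizer $\Gamma=R_{\ell-1}\ltimes M_{p,n}$ and $\delta_\Gamma=\delta_{\ell-1}$. The fiber of the vector bundle $\mathcal E$ over $(Y_0,T_0)$ is $M_{d+n,d}$. The group $\Gamma\times G_d$ acts on it by $\bar Z\mapsto g'^{-1}\bar Zg$, where $g'\in G_{d+n}$ is the lower right block of $h$. On this group,
$$\delta_\ell^{1/2}(x,g)\,|g|^{m/2}|x|^{m/2}|h|^{n-m/2}|a|^{-m}=\delta_{\ell-1}^{1/2}(h)\,|g'|^{-d/2}|g|^{(d+n)/2}.$$
Indeed, both sides equal $|a|^{(\ell-2)(d+n)/2}|g'|^{n-m/2}|g|^{(d+n)/2}$. Therefore
$$\delta_\ell^{-1/2}\otimes\mathcal S(\mathcal E)\cong\text{c-Ind}_{\Gamma\times G_d}^{G\times S_\ell\times G_d}\Big(\delta_{\ell-1}^{1/2}\,\psi(\operatorname{tr}a^{-1}eA)\otimes\omega_{d+n,d}\Big).\tag{6}$$
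As in Step 4, formula (3) gives
$$\mathcal M_\ell(\Theta(\pi);\sigma,\tau)\cong\mathrm{Hom}_{R_{\ell-1}}\Big(\pi^\vee\otimes(\omega_{d+n,d}\otimes\tau^\vee)_{G_d},\ \delta_{\ell-1}^{1/2}\sigma_{\ell-1}\Big).$$
Lemma 2 completes the proof. ∎

*Proof of Theorem B.* Put $g^\iota={}^tg^{-1}$. The Fourier transform with kernel $\psi(\operatorname{tr}{}^tXX')$ intertwines $\omega(h,g)$ with $\omega(h^\iota,g^\iota)$. By the theorem of Gelfand and Kazhdan [BZ1, 7.3], $\rho^\iota\cong\rho^\vee$ for $\rho\in\mathrm{Irr}(G)$. Hence $\Theta(\rho)\cong\rho^\vee$ implies $\Theta(\rho^\vee)\cong\rho$.

Put $\tau_r=\nu_n^{-t_1}\times\dots\times\nu_n^{-t_r}$, with $\tau_0$ the trivial representation of $G_0$. Let $0\le r\le k-2$, $\ell=k-r$ and $t=t_{r+1}$. Since the $t_i$ are nonincreasing, $\tau_r\nu^t$ embeds in a principal series whose exponents are at most $(n-1)/2$. So Proposition 3 applies to it. Using $\pi\nu^t\cong\Theta((\pi\nu^t)^\vee)$, we get, for every $\sigma$,
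$$\begin{aligned}
\mathcal M_\ell(\pi;\sigma,\tau_r)&=\mathcal M_\ell(\pi\nu^t;\ \sigma\nu^{\ell t},\ \tau_r\nu^t)\\
&\cong\mathcal M_{\ell-1}(\pi\nu^t;\ \sigma\nu^{\ell t},\ \tau_r\nu^t\times1_n)\\
&=\mathcal M_{\ell-1}(\pi;\ \sigma\nu^t,\ \tau_{r+1}).
\end{aligned}$$
Composing these isomorphisms yields
$$\mathrm{Hom}_{S_k}(\pi,\sigma_k)\cong\mathrm{Hom}_{G_n\times G_{m-n}}\big(\pi,\ \sigma\nu^{t_1+\dots+t_{k-1}}\otimes\tau_{k-1}\big).$$
This is (1), by Frobenius reciprocity for $P$.

Part 1 is the case where all $t_i=0$. Part 2 follows because twists of a generic representation are generic, and $\Theta(\rho)\cong\rho^\vee$ for every generic irreducible $\rho$ [FSX, Theorem 1.7]. ∎

## 5. Proof of Proposition C

Let $n=1$ and $k=3$, and take
$$\pi=\nu_2^{-1/2}\times\nu_1^{1/2},\qquad\sigma=\nu_1^{-1/2}.$$
Concretely, $\pi$ acts by right translation on the locally constant functions $f$ of a nonzero row vector $y\in F^3$ that satisfy $f(cy)=|c|^{-1/2}f(y)$.

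*The hypothesis holds.* The segments $\{\nu^{-1},\nu^0\}$ and $\{\nu^{1/2}\}$ are not linked, so $\pi$ is irreducible [Ze, Theorem 4.2]. It is unramified, and its Godement–Jacquet $L$-function is
$$L(w,\pi)=\zeta(w-1)\,\zeta(w)\,\zeta(w+\tfrac12),\qquad\zeta(w)=(1-|\varpi|^w)^{-1}.$$
This has no pole at $w=\frac12$. By [FSX, Corollary 1.5], the absence of such a pole implies $\Theta(\pi)\cong\pi^\vee$.

*The left side of (1) is zero.* Every nonzero $y$ is fixed by some $u\in N_3$ with $\psi_3(u)\ne1$. If $y_1=0$, use the entry $u_{12}$ alone. If $y_1\neq0$, use $u_{23}$, with $u_{12}=0$ and $u_{13}=-y_2u_{23}/y_1$. Lemma 1 gives $\mathcal S(F^3\setminus0)_{N_3,\psi_3}=0$. The map $\phi\mapsto\int\phi(cy)|c|^{1/2}d^\times c$ makes $\pi$ a quotient of $\mathcal S(F^3\setminus0)$. Hence $\pi_{N_3,\psi_3}=0$.

*The right side of (1) is nonzero.* Here (2) gives $(t_1,t_2)=(\frac12,0)$. The character on the right of (1) is therefore
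$$\begin{pmatrix}a&0&0\\0&g_1&*\\0&0&g_2\end{pmatrix}\longmapsto|g_2|^{-1/2}.$$
The nonzero functional $f\mapsto f(0,0,1)$ transforms by exactly this character. ∎

*Remark.* The source of the discrepancy is visible in (6). The group $G_d$ acts on the inducing representation of $\mathcal S(\mathcal E)$ by $\omega_{d+n,d}$ twisted by $|g|^{-(\ell-1)n/2}$. This twist is omitted in [Zh, §4.3]. It is trivial when $d=0$, which is the case of Theorem A.
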